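\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
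\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\chibar}{{\overline{\chi}}}
\newcommand{\taubar}{{\overline{\tau}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Dihedral Universal Deformations\\ without a Class Group Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deo and Wiese showed that the universal deformation of a dihedral mod~$p$ Galois representation, relatively unramified outside a set~$S$, is dihedral if a certain eigenspace of a class group vanishes and $S$ avoids $p$ and an explicit set~$S_0$. We prove that over~$\QQ$, for every~$p$ and every fixed finite set of ramified primes, the class group hypothesis holds for all but finitely many twist classes of representations. Again with finitely many exceptions, the universal deformation is dihedral if and only if $S$ avoids~$p$ and contains at most one prime of~$S_0$. As side-results, we obtain the anticyclotomic analogue of the theorems of Washington and Friedman for every imaginary quadratic field, and further cases of a question of Greenberg and Coleman. We also extend the infinitesimal criterion of Deo and Wiese to induced representations of any dimension.

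MS Classification: 11F80 (primary), 11R29, 11R23, 11G16, 37A17
\end{abstract}

\section{Introduction}

Let $\FF$ be a finite field of characteristic~$p$ and let $\rhobar$ be an absolutely irreducible representation of a profinite group over~$\FF$ which is induced from an open subgroup. It is called {\em dihedral} if it is induced from a character of a subgroup of index~$2$. Deo and Wiese~\cite{DW} studied when the universal deformation of a dihedral representation is again dihedral. We strengthen their results in two settings.

\begin{enumerate}[(1)]
\item \underline{Representation theory results:}

We count the equations that define the induced locus in the universal deformation ring, in any dimension and for any open subgroup.

\item \underline{Number theory results:}

For dihedral representations of $G_\QQ$ unramified outside a fixed finite set, we remove the class group hypothesis of~\cite{DW} and replace the local hypothesis by a necessary and sufficient one, up to finitely many twist classes. This is the main result of the article.
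\end{enumerate}

\subsection{Representation theory results}

Let $G$ be a profinite group satisfying Mazur's condition $\Phi_p$, let $H$ be any open subgroup, and suppose that $\rhobar=\Ind_H^G(\taubar)$ is absolutely irreducible. The matrices $\rhobar(g)$ are block monomial, so that
$$\ad(\rhobar)=\Ind_H^G(\ad(\taubar))\oplus I,$$
where $I$ consists of the matrices whose diagonal blocks vanish. Induction of deformations gives a homomorphism $R^\univ_\rhobar\to R^\univ_\taubar$ of universal deformation rings.

\begin{thm}\label{thm:rep}
This homomorphism is surjective, and the minimal number of generators of its kernel is $\dim_\FF H^1(G,I)$. In particular, the universal deformation of~$\rhobar$ is induced from a deformation of~$\taubar$ if and only if every deformation to $\FF[X]/(X^2)$ is.
\end{thm}

For dihedral representations, the last assertion is contained in \cite[Theorem~1.4]{DW} and its proof. The argument is a short one in obstruction theory.

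\subsection{Number theory results}\label{sec:intro-nt}

Let $L/K$ be a quadratic extension of number fields with non-trivial automorphism~$\sigma$, and let $\rhobar=\Ind_{G_L}^{G_K}(\chibar)$ be absolutely irreducible. Put $\psi=\chibar/\chibar^\sigma$ and let $M/L$ be the cyclic extension cut out by~$\psi$. Its degree is prime to~$p$, and $\Gal(M/K)$ is the projective image of~$\rhobar$. For a $\Gal(M/L)$-module~$X$, write $X^\psi$ for the $\psi$-eigenspace of $X\otimes\Fbar$. Let $A(M)$ be the class group of~$M$.

For a finite set $S$ of primes of~$K$, let $\rho_S^\univ:G_K\to\GL_2(R_S^\univ)$ be the universal deformation relatively unramified outside~$S$. This means that the field cut out by the deformation is unramified over the field cut out by~$\rhobar$ at all finite primes not above~$S$. Let $S_0$ be the set of primes of~$K$ not above~$p$ which lie below a prime $\fq$ of~$L$ such that $\psi|_{G_{L_\fq}}$ is the mod~$p$ cyclotomic character. This is the set $S_0$ of \cite[\S3]{DW}. According to \cite[Theorem~1.5]{DW}, the deformation $\rho_S^\univ$ is dihedral provided that $S$ contains no prime above~$p$, that $M$ is totally imaginary if $p=2$, and that
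$$A(M)^\psi=0\qquad\text{and}\qquad S\cap S_0=\emptyset.$$
In~\cite{DW} the condition on $A(M)$ is checked in examples by computer. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $K=\QQ$, let $p$ be any prime and let $\Sigma$ be a finite set of primes. There is a constant $C(p,\Sigma)$ with the following property. Suppose that $\rhobar$ is dihedral and unramified outside~$\Sigma$, and that its projective image has order greater than $C(p,\Sigma)$. Then, for every $S\subseteq\Sigma$:
\begin{enumerate}[(a)]
\item $L$ is imaginary and $A(M)^\psi=0$.
\item $\rho_S^\univ$ is dihedral if and only if $p\notin S$ and $|S\cap S_0|\le1$.
\item If $p\notin S$, then the kernel of the map from $R_S^\univ$ onto its dihedral quotient is minimally generated by $\max(0,|S\cap S_0|-1)$ elements.
\end{enumerate}
\end{thm}

The field $\FF$ is allowed to vary. By Hermite's theorem, the bound on the projective image excludes only finitely many twist classes. Some exclusion is necessary, as is recalled in section~\ref{sec:examples}. Part~(b) settles, for these representations, the question raised in \cite[Remark~3.5]{DW} of how many primes of $S_0$ may be allowed. There are two limitations: the constant is ineffective, and the proof uses elliptic units, so that it does not extend to general base fields.

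In the dihedral case, $R_S^\univ$ is the group ring over $W(\FF)$ of the Galois group of the maximal abelian $p$-extension of~$L$ unramified outside~$S$ (see the discussion before \cite[Corollary~3.13]{DW}). In particular, $\rho_S^\univ$ has finite image, as Boston conjectured. For that conjecture in the odd case, see Allen--Calegari~\cite{AC} and Luo~\cite{Luo}; what is gained here is the ring itself. Part~(a) also removes the class group hypothesis from the `$R=\mathbb{T}$' theorem \cite[Theorem~1.9]{DW} for these representations.

The heart of the proof is that the $\psi$-part of an elliptic unit is almost never a $p$-th power modulo a given non-split prime of~$S_0$ (Proposition~\ref{prop:nonvan}). We follow the strategy that Vatsal \cite{V1,V2} and Cornut~\cite{Co} developed for Heegner points (see also \cite{CV}). It combines Ratner's theorem with an averaging over Galois conjugates that goes back to Washington~\cite{Wa} and Sinnott~\cite{Si}. In those works the conductor grows at a single prime. To let it grow at several primes, we use the linearisation method of Dani and Margulis~\cite{DM}. The other ingredient is a non-degeneracy statement for eta quotients at supersingular points, whose proof borrows an idea of Ihara~\cite{Ih}. Discrete logarithms of modular units at supersingular points, and their relation with elliptic units, also appear in~\cite{DHRV}.

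\subsection{Application to class numbers in anticyclotomic towers}

Washington~\cite{Wa} proved that the $p$-part of the class number is bounded in the cyclotomic $\ZZ_\ell$-extension of an abelian number field if $\ell\ne p$. Friedman~\cite{Fr} extended this to several primes~$\ell$.

\begin{thm}\label{thm:class}
Let $L$ be an imaginary quadratic field, $p$ a prime and $\Sigma$ a finite set of primes. Let $F$ run through the finite extensions of~$L$ of degree prime to~$p$ that are unramified outside~$\Sigma$ and lie in a ring class field of~$L$. Then the $p$-part of the class number of~$F$ is bounded.

In particular, it is bounded in the compositum of the anticyclotomic $\ZZ_\ell$-extensions of~$L$ for any finite set of primes $\ell\neq p$.
\end{thm}

The closest earlier result known to us is due to Kundu and Lei~\cite{KL}. It rests on Hida's non-vanishing theorem~\cite{Hi} and treats one prime~$\ell$, under hypotheses which include that $L$ has class number one and that $p$ and $\ell$ are odd and split in~$L$. Lamplugh~\cite{La} considered the $\ZZ_\ell$-extension ramified at only one of the primes above a split~$\ell$.

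\subsection{Application to a question of Greenberg and Coleman}

Greenberg and Coleman asked whether a $p$-ordinary newform $f$ of weight at least~$2$ must have complex multiplication if its $p$-adic representation $\rho_f$ splits at~$p$. For dihedral $\rhobar_f$, a positive answer is given by Castella and Wang-Erickson \cite[Corollary~1.3.2]{CWE} and in \cite[Theorem~1.8]{DW}. Both assume that $A(M)^\psi=0$ and impose conditions that rule out new ramification at~$S_0$.

\begin{thm}\label{thm:CM}
Let $\Sigma$ be a finite set of primes containing~$p$. After enlarging $C(p,\Sigma)$, the following holds. Let $f$ be a newform whose level has all its prime factors in~$\Sigma$, such that
\begin{enumerate}
\item $\rhobar_f$ is dihedral, with projective image of order greater than $C(p,\Sigma)$,
\item $p$ splits in~$L$ and $|\Sigma\cap S_0|\le1$,
\item $\rho_f|_{G_{\QQ_p}}$ is a sum of two characters.
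\end{enumerate}
Then $f$ has complex multiplication by~$L$.
\end{thm}

\subsection{Notation and conventions}

Representations and cochains are continuous. We write $\Ad_f$ for the finite adeles of~$\QQ$ and $e(z)=\exp(2\pi iz)$. For a finite set $P$ of primes, put $\QQ_P=\prod_{\ell\in P}\QQ_\ell$ and $\ZZ_P=\prod_{\ell\in P}\ZZ_\ell$. We use the matrices
$$n(t)=\mat10t1,\qquad a(\lambda)=\diag(\lambda^{-1},\lambda).$$

For an imaginary quadratic field $L\subset\CC$, let $\calO_c$ be the order of conductor~$c$ and $L[c]$ its ring class field. We identify $\Pic(\calO_c)$ with $\Gal(L[c]/L)$ by sending prime ideals to arithmetic Frobenius elements. A {\em ring class character} is a character of some $\Pic(\calO_c)$, and its {\em conductor} is the least such~$c$. Equivalently, it is an idele class character of finite order which is trivial on the ideles of~$\QQ$. Every $\chibar/\chibar^\sigma$ has this property.

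\section{Representation theory}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Write $R=R^\univ_\rhobar$, let $\fm$ be its maximal ideal and let $J$ be the kernel in question. By Shapiro's lemma, the map on tangent spaces is the inclusion of the first summand in
$$H^1(G,\ad(\rhobar))=H^1(H,\ad(\taubar))\oplus H^1(G,I).$$
Hence $R\to R_\taubar^\univ$ is surjective, and the image of $J$ in $\fm/(\fm^2,p)$ has dimension $\dim H^1(G,I)$. It remains to show that $\dim J/\fm J\le\dim H^1(G,I)$.

Let $\rho$ be the universal deformation modulo $\fm J$, written in a basis in which it is block monomial modulo~$J$. There is a unique factorisation $\rho(g)=(1+x(g))m(g)$ with $m(g)$ block monomial and $x(g)\in I\otimes J/\fm J$. By uniqueness, $m$ is a homomorphism and $x$ is a cocycle. So we have a linear map
$$\mathrm{Hom}_\FF(J/\fm J,\FF)\to H^1(G,I),\qquad \lambda\mapsto[\lambda(x)].$$
Suppose that $\lambda$ is in its kernel, and let $J_\lambda\subseteq J$ be the ideal on which $\lambda$ vanishes. Modulo~$J_\lambda$, the deformation $\rho$ is equivalent to~$m$, which is induced from a deformation of~$\taubar$. Thus $R\to R/J_\lambda$ kills~$J$, that is, $\lambda=0$. This proves the inequality. Both conditions in the last assertion of the theorem are now equivalent to $H^1(G,I)=0$.
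\end{proof}

\section{Equidistribution at several primes}

\begin{setup}\label{setup:B}
Let $B$ be a definite quaternion algebra over~$\QQ$, let $B^1$ be its group of elements of norm one, and let $\bG$ be the algebraic group $B^\times/\QQ^\times$. Let $P$ be a non-empty finite set of primes at which $B$ is split, and identify $B\otimes\QQ_P$ with $M_2(\QQ_P)$. Let $\Gamma$ be the group of elements of $B^1(\QQ)$ whose components at the finite primes outside~$P$ lie in a given compact open subgroup. Let $y_1,\dots,y_k\in\bG(\QQ_P)$ satisfy
\begin{equation}\label{eq:irrational}
y_jy_i^{-1}\notin\bG(\QQ)\qquad\text{for } i\neq j.
\end{equation}
Put $\Gamma_i=y_i^{-1}\Gamma y_i$ and $X=\prod_{i=1}^k\Gamma_i\backslash\SL_2(\QQ_P)$. This space is compact.
\end{setup}

We use the classification of measures due to Ratner~\cite{Ra} and Margulis--Tomanov~\cite{MT}, in the arithmetic form of \cite[Theorem~2]{To}. Let $\mathbf H$ be a semisimple $\QQ$-group with $\mathbf H(\mathbb R)$ compact, $\Gamma'$ a $P$-arithmetic subgroup, and $U\subseteq\mathbf H(\QQ_P)$ a subgroup generated by unipotent one-parameter subgroups. Then every $U$-invariant ergodic probability measure on $\Gamma'\backslash\mathbf H(\QQ_P)$ is the homogeneous measure on a set $\Gamma'Fg$. Here $F$ has finite index in $\mathbf F(\QQ_P)$ for a connected $\QQ$-subgroup $\mathbf F\subseteq\mathbf H$, and $gUg^{-1}\subseteq F$. (We have divided by the compact real factor.)

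\begin{prop}\label{prop:equi}
Let $\Omega=\prod_\ell\Omega_\ell$ be a compact open subgroup of~$\QQ_P$. For $\lambda\in\QQ_P^\times$, let $\nu_\lambda$ be the image of the Haar probability measure of~$\Omega$ under
$$t\mapsto\big(\Gamma_i\,n(t)a(\lambda)\big)_{i}\in X.$$
If $\lambda\to0$ in~$\QQ_P$, then $\nu_\lambda$ converges weakly to the invariant probability measure on~$X$.
\end{prop}

\begin{proof}
Let $\nu$ be a weak limit. Since $n(t)a(\lambda)n(s)=n(t+\lambda^2s)a(\lambda)$, it is invariant under the diagonal action of $U=n(\QQ_P)$.

{\em Step 1: the singular sets.} Conjugation by $(y_i)$ identifies $X$ with an arithmetic quotient of $(B^1)^k$. Consider an ergodic component of~$\nu$, with its group~$\mathbf F$. Every point of its support has a representative $(g_i)$ such that $(y_ig_i\,n\,g_i^{-1}y_i^{-1})_i\in\mathbf F(\QQ_P)$ for all $n\in U$. The proper connected $\QQ$-subgroups of $B^1$ are tori, so $\mathbf F$ surjects onto each factor.

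If $\mathbf F$ surjects onto each product of two factors, then $\mathbf F=(B^1)^k$, because the Lie algebra of $B^1$ is simple. As $\SL_2(\QQ_P)$ has no proper subgroup of finite index, the component is then the invariant measure. Otherwise, for some $i\ne j$, the projection of the Lie algebra of $\mathbf F$ to the factors $i,j$ is the graph of an automorphism, hence of conjugation by some $b\in\bG(\QQ)$. Then $g_j^{-1}y_j^{-1}by_ig_i$ centralises~$U$, so it lies in $U\subset\PGL_2(\QQ_P)$.

Fix $i\neq j$ and~$b$, and put $\calD=y_j^{-1}\Gamma b\Gamma y_i$. For $Y\subseteq\PGL_2(\QQ_P)$, let $X(Y)$ be the set of points of~$X$ for which $g_j^{-1}\calD g_i$ meets~$Y$. As $\bG(\QQ)$ is countable, it suffices to prove that $\nu(X(U_R))=0$ for every $R>0$, where $U_R=\{n(s):|s_\ell|\le R\text{ for all }\ell\}$.

{\em Step 2: separation.} The set $\Gamma b\Gamma$ is relatively compact in the adelic points of~$\bG$ outside~$P$, including the real place. So $\calD$ is closed and discrete, and $1\notin\calD$ by~\eqref{eq:irrational}. Consider the class function $\mathrm{disc}=\mathrm{tr}^2/\det-4$. For $d\ne d'$ in~$\calD$, the value $\mathrm{disc}(d^{-1}d')$ is rational, and it is non-zero because $B$ is a division algebra. These values lie in a compact subset of the adeles outside~$P$. Hence they avoid a fixed neighbourhood of~$0$ in~$\QQ_P$.

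An element of $\PGL_2(\QQ_\ell)$ with non-zero trace has a unique representative $1+\mat\alpha\beta\gamma{-\alpha}$. Let $\calN(R,\delta)$ be the set of elements of $\PGL_2(\QQ_P)$ all of whose components are of this form with $|\gamma|\le R$ and $|\alpha|,|\beta|\le\delta$. Fix a large number $T$ and put
$$\calN=\calN(R,\delta),\qquad \calN'=\calN(TR,T\delta).$$
As $\mathrm{disc}$ vanishes on~$U$, we can choose $\delta>0$ so small that, for every~$g$, at most one $d\in\calD$ satisfies $g^{-1}dg\in\calN'$.

{\em Step 3: linearisation.} For $d\in\calD$ put $d(t)=a(\lambda)^{-1}n(-t)\,d\,n(t)a(\lambda)$. We claim that, for $\lambda$ close enough to~$0$ and for all $d\in\calD$,
\begin{equation}\label{eq:lin}
\vol\{t\in\Omega:d(t)\in\calN\}\le C_1T^{-1/2}\vol\{t\in\Omega:d(t)\in\calN'\},
\end{equation}
where $C_1$ depends only on~$P$. We may assume that all components of $d$ have non-zero trace, since otherwise both sets are empty. Both sets are products over $\ell\in P$, and each factor of the first is contained in the corresponding factor of the second. So it is enough to prove the estimate at one prime.

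As $\calD$ avoids a neighbourhood of~$1$, there is an $\ell$ at which the coordinates of $d$ satisfy $\max(|\alpha|,|\beta|,|\gamma|)\ge\epsilon_0$, with $\epsilon_0>0$ independent of~$d$. At this prime the coordinates of $d(t)$ are
$$\alpha(t)=\alpha+\beta t,\qquad\beta(t)=\lambda^2\beta,\qquad\gamma(t)=\lambda^{-2}(\gamma-2\alpha t-\beta t^2).$$
Put $w(t)=\max(|\alpha(t)|/\delta,|\beta(t)|/\delta,|\gamma(t)|/R)$. The two sets to be compared are $\{w\le1\}$ and $\{w\le T\}$ in~$\Omega_\ell$. The formula for $\gamma(t)$ shows that $\sup_{\Omega_\ell}w>T$ once $\lambda$ is small, uniformly in~$d$. Hence $\{w\le T\}$ is a disjoint union of maximal balls~$Z$, and for each of them the next larger ball $Z^+$ lies in $\Omega_\ell$ and satisfies $\sup_{Z^+}w>T$. By Lagrange interpolation, a polynomial of degree at most~$2$ is at most $T^{-1}$ times its supremum on a proportion $O(T^{-1/2})$ of any ball. So
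$$\vol(Z\cap\{w\le1\})=O(T^{-1/2})\vol(Z^+)=O(T^{-1/2})\vol(Z),$$
and summing over $Z$ gives~\eqref{eq:lin}.

By Step~2, the sets on the right of~\eqref{eq:lin} are disjoint for distinct~$d$. Therefore $\nu_\lambda(X(\calN))\le C_1T^{-1/2}$ for small~$\lambda$. The set $X(\calN)$ is open and contains $X(U_R)$, so $\nu(X(U_R))\le C_1T^{-1/2}$. Letting $T\to\infty$ finishes the proof.
\end{proof}

\section{Modular units at supersingular points}

\begin{setup}\label{setup:CM}
Let $L$ be imaginary quadratic, with $\calO_L=\ZZ+\ZZ\theta$ and $\mathrm{Im}(\theta)>0$. Identify $L$ with $\QQ^2$ through the basis $(1,\theta)$. Let $q$ be a prime which is not split in~$L$ and satisfies $q^2\equiv1\bmod p$. Let $\fq$ be the prime of~$L$ above it, and fix a place of $\overline\QQ$ above~$\fq$. Fix a surjective homomorphism $\lg:\FF_{q^2}^\times\to\FF_p$. Let $r\ge5$ be a prime which splits in~$L$ as $\fr\overline\fr$. Write $\Ad'$ for the finite adeles outside~$q$.
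\end{setup}

\subsection{A function on the supersingular points}

The eta quotient
$$u(z)=\eta(r^2z)/\eta(z)$$
is a function on $X_0(r^2)$ defined over~$\QQ$, because $r^2$ is a square congruent to $1$ modulo~$24$ (see \cite[\S3.2]{Li}). It is a unit on $Y_0(r^2)$ over $\ZZ[1/r]$, as its $24$th power is one.

Let $E$ be an elliptic curve and $\alpha$ a basis of its rational Tate module outside~$q$. For $h\in\GL_2(\Ad')$, the lattices $h\calO_L\subset h\fr^{-2}$ define through~$\alpha$ a cyclic $r^2$-isogeny between two curves isogenous to~$E$. Let $u_h(E,\alpha)$ be the value of~$u$ at this isogeny. For a suitable $N$ prime to~$q$, this defines a unit $u_h$ on the moduli scheme $Y(N)$ over $\ZZ[1/N]$. It does not change when $\alpha$ is multiplied by a scalar.

Let $E_0=\CC/\calO_L$, with the basis $\alpha_0$ given by $(1,\theta)$. Its reduction $\overline E_0$ at the chosen place is supersingular. The algebra $B=\mathrm{End}(\overline E_0)\otimes\QQ$ contains~$L$ and is ramified exactly at $q$ and~$\infty$, and $\alpha_0$ identifies $B\otimes\Ad'$ with $M_2(\Ad')$. Let $\bG=B^\times/\QQ^\times$ and $\bT=L^\times/\QQ^\times\subset\bG$, as algebraic groups. The supersingular points of $Y_0(r^2)$ are rational over~$\FF_{q^2}$, so we can put
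$$\phi(g)=\lg u_g(\overline E_0,\alpha_0)\in\FF_p\qquad(g\in\GL_2(\Ad')).$$
We use two standard consequences of Deuring's description of the supersingular points. Firstly, $\phi$ extends uniquely to a locally constant function on $\bG(\QQ)\backslash\bG(\Ad_f)$ which is right invariant under the units of the maximal order of $B\otimes\QQ_q$. Secondly, the supersingular points on the geometric component of $Y(N)$ through $(\overline E_0,\alpha_0)$ are the points $(\overline E_0,\alpha_0g)$ with $g\in\SL_2(\Ad')$, taken up to prime-to-$q$ isogeny. At such a point, $\lg u_h$ has the value $\phi(gh)$.

\subsection{Non-degeneracy}

Up to scaling by~$\QQ^\times$, every lattice in~$L$ is equal to
$$\Lambda(a,b)=\ZZ+\ZZ(a\theta+b)$$
for unique $a\in\QQ_{>0}$ and $b\in\QQ/\ZZ=\bigoplus_v\QQ_v/\ZZ_v$. It defines a vertex of the Bruhat--Tits tree at each prime~$v$, to which we assign the {\em height} $\mathrm{ord}_v(a)$. Each vertex has one neighbour of greater height, its {\em parent}, and $v$ neighbours of smaller height, its {\em children}. For fixed~$a$, the vertex at~$v$ depends only on~$b_v$. Two such vertices have the same parent if and only if their $b_v$ differ by an element of $v^{-1}\ZZ/\ZZ$.

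\begin{defi}
A non-zero $\Fbar$-valued function of finite support on the tree at~$v$ is {\em sharp} if its support contains a vertex $x$ of minimal height such that the function is not constant on the children of the parent of~$x$.
\end{defi}

\begin{lem}\label{lem:sharp}
A non-zero function $\xi$ on the tree at~$v$ is sharp in each of the following cases.
\begin{enumerate}[(a)]
\item Its support has fewer than $v$ elements, or consists of two adjacent vertices.
\item It is a $\GL_2(\QQ_v)$-translate of $\sum_{z\in Z}\psi(z)[z\calO_{c,v}]$. Here $v\mid c$, the finite group $Z\subseteq L_v^\times/\QQ_v^\times\calO_{c,v}^\times$ contains the image $Z_1$ of $\calO_{c/v,v}^\times$, and $\psi:Z\to\Fbar^\times$ is a character which is non-trivial on~$Z_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. In (b), the vertex $z\calO_{c,v}$ has exactly one neighbour with multiplier ring $\calO_{c/v,v}$, namely $z\calO_{c/v,v}$. The vertices of the support adjacent to this neighbour form one $Z_1$-orbit. So each $x$ in the support of~$\xi$ has a neighbour $x'$ with two properties: at least two neighbours of~$x'$ lie in the support, and $\xi$ takes the value $\xi(x)$ on at most $(v+1)/2<v$ neighbours of~$x'$. Let $x$ have minimal height. By the first property, $x'$ is not a child of~$x$, so it is the parent. By the second, $\xi$ is not constant on the children of~$x'$.
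\end{proof}

\begin{prop}\label{prop:nondeg}
Let $V$ be a finite set of primes different from $q$ and~$r$. For $v\in V$, let $h_{v,i}\in\GL_2(\QQ_v)$ be finitely many elements such that the vertices $h_{v,i}\calO_{L,v}$ are distinct. Let $\beta_{v,i}\in\Fbar^\times$ be such that $\xi_v=\sum_i\beta_{v,i}[h_{v,i}\calO_{L,v}]$ is sharp. Expand $\prod_{v\in V}\sum_i\beta_{v,i}h_{v,i}=\sum_h\beta_hh$ in the group ring of $\GL_2(\Ad')$. Then
$$\Phi(g)=\sum_h\beta_h\,\phi(gh)$$
is not constant on $\SL_2(\Ad')$.
\end{prop}

\begin{proof}
{\em Step 1: a Fourier coefficient.} Put $\xi_r=[\fr^{-2}]-[\calO_L]$, and $\xi_v=[\calO_L]$ at the remaining primes outside~$V$. All the $\xi_v$ are sharp. Their product is a function $\xi(a,b)$ on the lattices $\Lambda(a,b)$. Let $a_0$ be the least~$a$ occurring in its support. It is attained exactly when the height is minimal at every prime. Consider
$$\kappa=\sum_b\xi(a_0,b)\otimes e(b)\in\Fbar\otimes_\ZZ\ZZ[\mu_\infty]=\bigotimes_v\big(\Fbar\otimes_\ZZ\ZZ[\mu_{v^\infty}]\big).$$
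It is the tensor product over~$\Fbar$ of the corresponding local sums. The kernel of the map $\Fbar[\QQ_v/\ZZ_v]\to\Fbar\otimes\ZZ[\mu_{v^\infty}]$ consists of the functions that are constant on the cosets of $v^{-1}\ZZ/\ZZ$; this is also true for $v=p$. By sharpness, every local sum is non-zero, and so $\kappa\ne0$.

Choose an $\FF_p$-linear form $\tau:\Fbar\to\FF_p$ with $(\tau\otimes1)(\kappa)\ne0$ and integers $m_h$ lifting $\tau(\beta_h)$. Put $f=\prod_hu_h^{m_h}$. We uniformise the component of $Y(N)(\CC)$ through $(E_0,\alpha_0)$ by replacing $\theta$ with a variable~$z$ in the upper half plane. If $h\calO_L$ and $h\fr^{-2}$ are multiples of $\Lambda(a,b)$ and $\Lambda(a',b')$, then $u_h$ is a constant times $\eta(a'z+b')/\eta(az+b)$, as one sees on $24$th powers. Let a star denote a Fourier expansion divided by its leading term. The product formula for~$\eta$ shows that $f^*$ has coefficients in $\ZZ[\mu_\infty]$ and that
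\begin{equation}\label{eq:lead}
f^*=1+\kappa_0\,e(a_0z)+\text{higher terms},\qquad\kappa_0\notin p\,\ZZ[\mu_\infty].
\end{equation}

{\em Step 2: a $p$-th root.} Suppose that $\Phi$ is constant on $\SL_2(\Ad')$. Applying~$\tau$, we see that $f^{(q^2-1)/p}$ takes the same value at all supersingular points of our component.

Let $\mathcal X$ be the proper modular curve over $W(\overline\FF_q)$ of level $\Gamma(N)\cap\Gamma_0(q)$ that lies above this component. Away from the cusps it classifies $q$-isogenies. Let $f$ and $f'$ denote the values of $f$ at the source and at the target, and put $F=f'/f^q$. We may assume $N\ge3$. After replacing $N$ by $pN$, the divisor of~$F$, which is supported on the cusps, is divisible by~$p$. Then the $p$-th roots of $F$ define a finite \'etale $\mu_p$-torsor on~$\mathcal X$.

By~\cite{DR}, the special fibre of $\mathcal X$ consists of two smooth curves crossing transversally at the supersingular points. On the first curve the isogeny is the Frobenius, so $f'=f^q$ and $F=1$. On the second it is the Verschiebung. Since $f$ is invariant under scalars, we have $f=f'^{\,q}$ there, so that $F$ is the $p$-th power of $f'^{\,(1-q^2)/p}$. This last function takes one and the same value $\zeta\in\mu_p$ at all crossing points. Thus $1$ and $\zeta^{-1}f'^{\,(1-q^2)/p}$ glue to a section of the torsor on the special fibre. As $\mathcal X$ is proper over a henselian base, the torsor is trivial. Hence $F=F_1^p$ for a modular unit $F_1$ in characteristic zero.

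{\em Step 3: the contradiction.} We expand at the cusp where the $q$-isogeny replaces each $\eta(az+b)$ by $\eta(qaz+qb)$. By~\eqref{eq:lead},$$F^*=1-q\kappa_0\,e(a_0z)+\cdots,\qquad F_1^*=1-(q\kappa_0/p)\,e(a_0z)+\cdots.$$
The coefficients of $F_1^*$ lie in a number field. They have bounded denominators, because $F_1$ is a quotient of a modular form on a congruence subgroup by a power of~$\eta^{24}$. As $(F_1^*)^p=F^*$ is integral, Gauss's lemma shows that $F_1^*$ is integral. Hence $p$ divides~$q\kappa_0$, contrary to~\eqref{eq:lead}.
\end{proof}

\section{Elliptic units modulo $p$}

\begin{setup}\label{setup:units}
In addition to Set-up~\ref{setup:CM}, let $\Sigma$ be a finite set of primes not containing~$r$. Let $\psi$ be an $\Fbar^\times$-valued ring class character of~$L$ unramified outside~$\Sigma$. Denote its conductor by~$c$ and the field it cuts out by~$M$. Let $u[c]\in L[c]$ be the value of $u$ at the Heegner point $\CC/\calO_c\to\CC/(\fr\cap\calO_c)^{-2}$, and put
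$$\varepsilon_M=\Nm_{L[c]/M}(u[c]).$$
\end{setup}

The element $\varepsilon_M$ does not depend on~$q$. By the theory of complex multiplication, an ideal class $\fa$ acts on the Heegner point by multiplying both lattices by~$\fa^{-1}$. Moreover, the classical factorisation of quotients of values of $\eta^{24}$ shows that $u[c]$ generates the ideal $\overline\fr^{-1}\calO_{L[c]}$ (see \cite[Chapter~4]{Sc}).

\subsection{Non-vanishing at a non-split prime}

\begin{prop}\label{prop:nonvan}
For all but finitely many $\psi$ as in Set-up~\ref{setup:units} that are unramified at~$\fq$ and satisfy $\psi(\fq)=\Nm\fq$ in~$\Fbar$, the image of $\varepsilon_M$ in $((\calO_M/\fq)^\times)^\psi$ is non-zero.
\end{prop}

\begin{proof}
Suppose that there are infinitely many exceptions. Their conductors are unbounded, so we can find a sequence of them with $c=c_0\lambda^2$ as follows. The integer $c_0$ is fixed, the prime factors of the integer $\lambda$ form a fixed non-empty set~$P$, and $\lambda\to0$ in~$\QQ_P$. We have $q,r\nmid c$, and $p\notin P$ because $\psi$ has order prime to~$p$. We shall freely pass to subsequences.

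Let $d_0\in\GL_2(\Ad')$ be $\diag(1,c_0)$ at the primes dividing~$c$ and $1$ elsewhere. View $a(\lambda)$ in $\SL_2(\QQ_P)$ and put $d_c=a(\lambda)d_0$. Then $d_c\calO_L$ is a multiple of~$\calO_c$.

{\em Step 1: the groups involved.} Let
$$\calG=\bT(\QQ)\backslash\bT(\Ad_f)\big/\textstyle\prod_{v\notin P}\calO_{c_0,v}^\times,$$
and let $K_c\subset\calG$ be the image of $(\calO_c\otimes\ZZ_P)^\times$. Then $\calG/K_c=\Pic(\calO_c)$. If $c$ is sufficiently divisible by the primes of~$P$, then $K_c\cong\ZZ_P$ and $K_c^\ell=K_{c\ell}$ for $\ell\in P$. So the torsion subgroup $\Delta$ of~$\calG$ is finite, and $\calG/\Delta\cong\ZZ_P$.

For $v\notin P$, let $\Delta_v$ be the torsion subgroup of $L_v^\times/\QQ_v^\times\calO_{c_0,v}^\times$. If $v\nmid c_0$, it has order $2$ when $v$ ramifies in~$L$ and is trivial otherwise. The group $\bigoplus_{v\notin P}L_v^\times/\QQ_v^\times\calO_{c_0,v}^\times$ embeds in~$\calG$. Hence the elements of~$\Delta$ that are represented by an idele trivial at~$P$ form the subgroup
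$$\Delta_q\times\Delta',\qquad\text{where }\Delta'=\textstyle\prod_{v\notin P,\,v\ne q}\Delta_v.$$
Let $\delta_1=1,\delta_2,\dots,\delta_k\in\bT(\Ad_f)$ represent $\Delta/(\Delta_q\times\Delta')$, and let $y_i$ be the $P$-component of~$\delta_i$. As $\bT(\QQ_P)\cap\bG(\QQ)=\bT(\QQ)$, these elements satisfy~\eqref{eq:irrational}.

{\em Step 2: a toric sum.} The decomposition group of $\fq$ in $\Pic(\calO_c)$ is~$\Delta_q$. The residue field of $L[c]$ at our place is therefore~$\FF_{q^2}$, whether $q$ is inert or ramified in~$L$. Because $\psi(\fq)=\Nm\fq$, the formula
$$x\mapsto\sum_{g\in\Pic(\calO_c)/\Delta_q}\psi(g)^{-1}\lg(gx)$$
defines a $\psi$-equivariant homomorphism $(\calO_{L[c]}/\fq)^\times\to\Fbar$. It factors through the coinvariants under $\Gal(L[c]/M)$. As $\fq$ is unramified in $L[c]$, the norm identifies these coinvariants with $(\calO_M/\fq)^\times$. So our assumption on $\varepsilon_M$ implies that the homomorphism kills~$u[c]$. By the reciprocity law recalled above, this says that
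\begin{equation}\label{eq:period}
\sum_{t\in\Pic(\calO_c)/\Delta_q}\psi(t)\,\phi(td_c)=0.
\end{equation}

{\em Step 3: averaging over conjugates.} Fix a power $Q>1$ of~$p$ which is congruent to~$1$ modulo the prime-to-$p$ part of~$|\Delta|$ and modulo $\ell^2$ for all $\ell\in P$. Let $m$ be the $P$-part of $Q-1$. As $\phi$ takes values in~$\FF_p$, equation~\eqref{eq:period} also holds for all the characters $\psi^{Q^i}$.

The character $\psi^{Q-1}$ is trivial on $\Delta K_{c/m}$. It is non-trivial on $K_{c/(m\ell)}$ for each $\ell\in P$, because $\psi$ has conductor~$c$. So it generates the character group of the cyclic group $\calG/\Delta K_{c/m}$. The integers $(Q^i-1)/(Q-1)$ are dense in~$\ZZ_P$. It follows that \eqref{eq:period} holds for the product of $\psi$ with every character of $\calG/\Delta K_{c/m}$. This group has order prime to~$p$, so the part of the sum over each coset of $\Delta K_{c/m}$ vanishes.

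Put $Z=K_{c/m}/K_c$. Since $\Delta\cap K_{c/m}=1$, we have shown that
\begin{equation}\label{eq:short}
\sum_{i=1}^k\sum_{\delta\in\Delta'}\sum_{z\in Z}\psi(\delta_i\delta z)\,\phi(\delta_i\,t\,\delta z\,d_c)=0\qquad\text{for all }t\in\bT(\Ad_f).
\end{equation}
The map $j\mapsto z_j=1+j(c/m)\theta\in\bT(\QQ_P)$ gives an isomorphism $\ZZ/m\ZZ\to Z$. After passing to a subsequence, the values $\psi(z_j)$ and the restriction $\psi|_\Delta$ do not depend on the term of the sequence.

{\em Step 4: from the torus to a unipotent group.} In the basis $(1,\theta)$ we have, for $s\in\ZZ_P$,
\begin{equation}\label{eq:LU}
1+s\theta=n(s)\begin{pmatrix}1&-s\,\Nm\theta\\0&\Nm(1+s\theta)\end{pmatrix}.
\end{equation}
The last matrix is congruent to $1$ modulo~$s$, and it remains so after applying $g\mapsto a(\lambda)^{-1}ga(\lambda)$ or $g\mapsto d_c^{-1}gd_c$. In particular $z_jd_c\in d_c\,n(j/m)\GL_2(\ZZ_P)$. Represent the elements of~$\Delta'$ by ideles trivial at $P$, $q$ and~$r$, and define
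$$\Phi(g)=\sum_{\delta\in\Delta'}\sum_{j\bmod m}\psi(\delta)\psi(z_j)\,\phi\big(g\,\delta\,d_0\,n(j/m)\big),$$
with $n(j/m)$ placed at~$P$. This function does not depend on the term of the sequence. It is right invariant under an open subgroup of $\bG(\Ad_f)$. Taking $t=1+s\theta$ in~\eqref{eq:short} and using~\eqref{eq:LU} again, we find a fixed compact open subgroup $\Omega\subset\QQ_P$ such that
\begin{equation}\label{eq:rel}
\sum_{i=1}^k\psi(\delta_i)\,\Phi\big(\delta_i\,n(s)a(\lambda)\big)=0\qquad\text{for all }s\in\Omega
\end{equation}
and for all $\lambda$ in the sequence.

{\em Step 5: conclusion.} If $\Gamma$ in Set-up~\ref{setup:B} is small enough, then $(g_i)\mapsto\sum_i\psi(\delta_i)\Phi(\delta_ig_i)$ is a locally constant function on~$X$. By~\eqref{eq:rel} and Proposition~\ref{prop:equi}, it vanishes identically. Varying $g_1$ alone, we see that $\Phi$ is constant on $\SL_2(\QQ_P)$. By strong approximation, $B^1(\QQ)\SL_2(\QQ_P)$ is dense in $B^1(\Ad_f)$. So $\Phi$ is constant on $\SL_2(\Ad')$.

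On the other hand, $\Delta'$ and $Z$ are products of local groups, so $\Phi$ has the shape considered in Proposition~\ref{prop:nondeg}. Its local functions are as follows.
\begin{itemize}
\item For $v\notin P$, we have $\xi_v=\sum_{\delta\in\Delta_v}\psi(\delta)[\delta\calO_{c,v}]$. If $v\nmid c$, its support is one vertex or two adjacent vertices. If $v\mid c$, it is as in Lemma~\ref{lem:sharp}(b).
\item For $v\in P$, the function $\xi_v$ is the translate by $a(\lambda)^{-1}$ of $\sum_z\psi(z)[z\calO_{c,v}]$, where $z$ runs through the $v$-part of~$Z$. This is again as in Lemma~\ref{lem:sharp}(b).
\end{itemize}
In both cases we have used that $c$ is the exact conductor of~$\psi$. All the $\xi_v$ are thus sharp, and Proposition~\ref{prop:nondeg} gives a contradiction.
\end{proof}

\subsection{The class number formula}

Let $n=[M:L]$ and let $e_n\in\ZZ_{(p)}[\Gal(M/L)]$ be the idempotent belonging to the faithful characters. It cuts out a principal ideal domain $\mathcal R\cong\ZZ_{(p)}[\zeta_n]$. Put
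$$A_M=e_n(A(M)\otimes\ZZ_{(p)}),\qquad E_M=e_n(\calO_M^\times\otimes\ZZ_{(p)}).$$

\begin{lem}\label{lem:index}
Assume that $n>2$ and $c>1$. Then $E_M$ is free of rank one over~$\mathcal R$ and contains $e_n\varepsilon_M$. If $e_n\varepsilon_M$ generates~$E_M$, then $A_M=0$.
\end{lem}

\begin{proof}
As $M/\QQ$ is dihedral, the roots of unity of~$M$ lie in an extension of~$L$ of degree at most~$2$. So $E_M$ is torsion free, and it has rank one by Dirichlet's theorem. The ideal generated by $\varepsilon_M$ is invariant under $\Gal(M/L)$, hence killed by~$e_n$. Thus $e_n\varepsilon_M\in E_M$.

Let $\varepsilon$ be any generator of~$E_M$. For a complex character $\chi$ of $\Gal(M/L)$, put $\reg_\chi(x)=\sum_g\chi(g)\log|gx|^2$. We claim that, up to a factor in~$\ZZ_{(p)}^\times$,
\begin{equation}\label{eq:cnf}
\prod_{\chi\text{ faithful}}L'(0,\chi)=|A_M|\prod_{\chi\text{ faithful}}\reg_\chi(\varepsilon).
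\end{equation}
To see this, consider the class number formula $\zeta^*(0)=-hR/w$ for the subextension of each degree $d\mid n$. As $p\nmid n$, the class group, the units, the roots of unity and the logarithmic embedding all decompose over $\ZZ_{(p)}$ according to the order $d'\mid d$ of the characters. Up to $\ZZ_{(p)}^\times$, the resulting factor of $hR/w$ for~$d'$ does not depend on~$d$. M\"obius inversion gives~\eqref{eq:cnf}.

For a lattice $\Lambda$ homothetic to $\ZZ+\ZZ z$, put $k(\Lambda)=\mathrm{Im}(z)^{1/2}|\eta(z)|^2$. A faithful $\chi$ has conductor~$c$, and $\calO_c^\times=\{\pm1\}$. So Kronecker's first limit formula reads
$$L'(0,\chi)=-\sum_{\fa\in\Pic(\calO_c)}\chi(\fa)\log k(\fa^{-1}).$$
There are no extra Euler factors here: for $v\mid c$, the non-units of $\calO_{c,v}$ form the set $v\calO_{c/v,v}$, which is stable under $\calO_{c/v,v}^\times$ and so contributes zero. At an isogeny $\CC/\Lambda\to\CC/\Lambda'$ we have $|u|^2=k(\Lambda')/(r\,k(\Lambda))$. Therefore
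$$\reg_\chi(e_n\varepsilon_M)=(1-\chi(\fr)^{-2})\,L'(0,\chi).$$
If we can take $\varepsilon=e_n\varepsilon_M$ in~\eqref{eq:cnf}, then the integer $|A_M|\prod_\chi(1-\chi(\fr)^{-2})$ is prime to~$p$. Hence $A_M=0$.
\end{proof}

\begin{prop}\label{prop:class}
Let $L$ be imaginary quadratic and $\Sigma$ a finite set of primes. Then $A_M=0$ for all but finitely many $\Fbar^\times$-valued ring class characters $\psi$ unramified outside~$\Sigma$.
\end{prop}

\begin{proof}
Choose a split prime $r\ge5$ outside~$\Sigma$. Choose a prime $q\notin\Sigma$ which is congruent to $-1$ modulo $p$ and modulo the discriminant of~$L$. It is inert in~$L$, so every $\psi$ satisfies $\psi(\fq)=1=\Nm\fq$ in~$\Fbar$. Only finitely many $\psi$ have a given order. If the order is large, then Proposition~\ref{prop:nonvan} applies to all faithful $\Fbar^\times$-valued characters of $\Gal(M/L)$. Hence $e_n\varepsilon_M$ has non-zero image in $E_M/\mathfrak PE_M$ for every maximal ideal $\mathfrak P$ of~$\mathcal R$. It thus generates~$E_M$, and Lemma~\ref{lem:index} applies.
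\end{proof}

\section{Dihedral universal deformations over $\QQ$}

We return to the notation of section~\ref{sec:intro-nt}. The first lemma is valid for any $K$ and~$S$, and makes the discussion in \cite[Remarks 3.5--3.8]{DW} precise. Let $H^1_S(L,\psi)$ be the space of classes in $H^1(G_L,\psi)$ that are unramified at all finite primes not above~$S$. Let $U_S$ be the product of the local unit groups of~$M$ at the primes above~$S$ and of one copy of $\{\pm1\}$ for each real place of~$M$.

\begin{lem}\label{lem:criterion}
The kernel of the map from $R_S^\univ$ onto its quotient classifying deformations induced from~$L$ is minimally generated by $\dim H^1_S(L,\psi)$ elements. This number is non-zero if $A(M)^\psi\ne0$. Otherwise it is the dimension of the cokernel of $(\calO_M^\times)^\psi\to U_S^\psi$.
\end{lem}

\begin{proof}
Let $G$ be the Galois group over~$K$ of the maximal extension of the field cut out by~$\rhobar$ that is unramified at the finite primes not above~$S$. Let $H$ be the subgroup fixing~$L$. In Theorem~\ref{thm:rep} we have $I=\Ind_H^G(\psi)$, so $H^1(G,I)=H^1(H,\psi)$. As $\rhobar(G_L)$ has order prime to~$p$, this space equals $H^1_S(L,\psi)$. For the same reason it equals $\mathrm{Hom}_{\Gal(M/L)}(Y,\psi)$, where $Y$ is the Galois group of the maximal abelian extension of~$M$ unramified at the finite primes not above~$S$. Now use the exact sequence $\calO_M^\times\to U_S\to Y\to A(M)\to0$ of pro-$p$ completions given by class field theory, and the fact that taking isotypic components is exact.
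\end{proof}

\begin{lem}\label{lem:split}
Let $L$ be a quadratic field and $\Sigma$ a finite set of primes. Consider the $\Fbar^\times$-valued idele class characters $\psi$ of~$L$ of finite order which are unramified at the finite primes outside~$\Sigma$ and trivial on the ideles of~$\QQ$.
\begin{enumerate}[(a)]
\item If $L$ is real, there are only finitely many of them.
\item If $\mathfrak l$ is a split prime of~$L$, then only finitely many of them are unramified at~$\mathfrak l$ with $\psi(\mathfrak l)\in\FF_p^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to finitely many choices, $\psi$ is determined by its restriction to $\prod_{\ell\in\Sigma}\calO_{L,\ell}^\times/\ZZ_\ell^\times$. This group has an open subgroup isomorphic to~$\ZZ_\Sigma$. If $x\in L^\times$ is prime to~$\Sigma$ and $x/x^\sigma$ is not a root of unity, then $x$ has infinite order in each factor, so it topologically generates an open subgroup. For~(a), take $x$ to be the square of a fundamental unit, on which the restriction of $\psi$ is trivial. For~(b), remove the prime below $\mathfrak l$ from~$\Sigma$ and take $x$ to be a totally positive generator of a power of $\mathfrak l^{\,p-1}$.
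\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only finitely many quadratic fields are unramified outside~$\Sigma$, so we may fix~$L$. The projective image of $\rhobar$ has order $2[M:L]$, and by enlarging the constant we may discard any finite set of characters~$\psi$. In particular, we assume $[M:L]>2$, so that a dihedral deformation can only be induced from~$L$. Part~(a) follows from Lemma~\ref{lem:split}(a) and Proposition~\ref{prop:class}.

By Lemma~\ref{lem:index}, the space $(\calO_M^\times)^\psi$ has dimension one. Suppose that $p\notin S$. A prime $\fq$ of~$L$ above~$S$ contributes one dimension to $U_S^\psi$ if $\psi|_{G_{L_\fq}}$ is the mod~$p$ cyclotomic character, and contributes nothing otherwise. By Lemma~\ref{lem:split}(b), we may assume that no prime of $\Sigma\cap S_0$ splits in~$L$. Then $\dim U_S^\psi=|S\cap S_0|$.

If $q\in S\cap S_0$, then $\psi$ is unramified at~$\fq$ and $\psi(\fq)=\Nm\fq$. Since $\psi$ is trivial on $q\calO_L$, this forces $q^2\equiv1\bmod p$. We apply Proposition~\ref{prop:nonvan} to each of the finitely many such primes in~$\Sigma$. It shows that, outside a finite set of characters, the map $(\calO_M^\times)^\psi\to U_S^\psi$ is non-zero whenever $S\cap S_0\ne\emptyset$. Lemma~\ref{lem:criterion} now gives~(c), and hence~(b) when $p\notin S$.

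Finally, suppose that $p\in S$. Over $\QQ_p$, the local units above~$p$ afford two copies of the regular representation of $\Gal(M/L)$. So $\dim U_S^\psi\ge2$, and $\rho_S^\univ$ is not dihedral by Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Application to class numbers in anticyclotomic towers}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
As $p\nmid[F:L]$, the group $A(F)\otimes\ZZ_{(p)}$ is the direct sum of the groups $A_M$, where $M/L$ runs through the cyclic subextensions of $F/L$. Each of these is cut out by an $\Fbar^\times$-valued ring class character unramified outside~$\Sigma$. By Proposition~\ref{prop:class}, only finitely many of them have $A_M\neq0$.
\end{proof}

\subsection{Application to a question of Greenberg and Coleman}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
By Lemma~\ref{lem:split}(b), we may assume that $\psi$ is non-trivial on the decomposition groups of both primes of~$L$ above~$p$. Put $S=\Sigma\setminus\{p\}$. Theorem~\ref{thm:main} and Lemma~\ref{lem:criterion} give $H^1_S(L,\psi)=0$.

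Let $G=\rho_f(G_\QQ)$ and $H=\rho_f(G_L)$. These are compact $p$-adic Lie groups, so they satisfy~$\Phi_p$. The image in~$H$ of a decomposition group above~$p$ is abelian and $\psi$ is non-trivial on it, so its cohomology with coefficients in~$\psi$ vanishes. Inflation therefore embeds $H^1(H,\psi)$ into $H^1_S(L,\psi)=0$. By Theorem~\ref{thm:rep}, every deformation of $\rhobar_f$ as a representation of~$G$ is induced from~$H$. In particular $\rho_f$ is induced from~$L$, that is, $f$ has complex multiplication by~$L$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Exceptional representations exist}

Let $L=\QQ(\sqrt{-4219})$ and $p=5$, and let $\chibar$ be an unramified character of order~$3$. According to the computations in \cite[\S5.3]{DW}, which assume the Generalised Riemann Hypothesis, one has $A(M)^\psi\ne0$, and $\rho_\emptyset^\univ$ is not dihedral. So the lower bound on the projective image in Theorem~\ref{thm:main} cannot be omitted.

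\subsection{One prime of $S_0$ is allowed, but not two}

Let $L=\QQ(i)$ and $p=5$, and let $\chibar$ run through the characters of $G_L$ unramified outside~$6$ with $\chibar\neq\chibar^\sigma$. These give infinitely many twist classes of dihedral representations. The primes $11$ and $19$ are inert in~$L$ and congruent to $\pm1$ modulo~$5$, so they lie in~$S_0$ for every~$\chibar$. Thus \cite[Theorem~1.5]{DW} does not apply to a set containing either of them.

By Theorem~\ref{thm:main}, the following holds for all but finitely many of these twist classes. The deformations $\rho_{\{11\}}^\univ$ and $\rho_{\{19\}}^\univ$ are both dihedral. The deformation $\rho_{\{11,19\}}^\univ$ is not, and its dihedral locus is cut out by a single equation.

\end{document}
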